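\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\k{\mathbb K}
\def\E{\mathbb E}
\def\pol{\mathcal O}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\m{\mathfrak m}
\def\id{\operatorname{id}}
\def\can{\mathrm{can}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\coH{{\mathrm{co}\,H}}
\def\coD{{\mathrm{co}\,D}}
\def\cten{\,\Box_H\,}
\def\bg{\mathbf g}
\def\bh{\mathbf h}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[Structure groups of noncommutative bundles]{Transition functions and structure groups of noncommutative bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noncommutative versions of the theorems of Steenrod and Ehresmann are proved. An extension of algebras is associated to a principal Hopf--Galois extension if and only if it is locally trivial, in the flat topology, with bounded transition functions. Over a primitive type~I base, for instance any quantum flag manifold, local triviality is automatic: every proper extension is associated to one universal principal bundle, whose structure quantum group is compact. In contrast, the quantum twistor bundle is shown to have no structure quantum group, whatever the fibre.
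\end{abstract}

\maketitle

\section{Introduction}

A fibre bundle is a map that is locally a projection. It is also a space associated to a principal bundle. Steenrod \cite{Ste} passes from the first description to the second by means of transition functions, and Ehresmann's theorem provides the first description for every proper submersion. Noncommutative geometry has had principal bundles since \cite{Sch} and \cite{BM}, and hence it has the second description. The aim of this paper is to supply the first, and to prove noncommutative versions of both theorems.

Our starting point is the framework of Brzezi\'nski and Szyma\'nski \cite{BS}. There an inclusion $B\subseteq A$ counts as a bundle with fibre $X$ when $A$ is the cotensor product of $X$ with a principal extension given in advance; see \cite{COB} for further examples. They put this forward as a substitute for local triviality, and they look towards a description in terms of $A$, $B$ and $X$ alone. They also judge that the structure group apparently cannot be rebuilt from the fibration, because transition functions are missing. The same obstacle is named in \cite{MS}.

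We show that the obstacle can be removed. The key observation is that a trivialisation of $A$ over a faithfully flat extension $R$ of $B$ does have transition functions. Although $R\ot_BR$ is not an algebra, its $B$-central part is one, and they take values there. We build a Hopf algebra from their coefficients and glue its principal bundle by descent. The resulting criterion for $A$ to be an associated bundle is necessary and sufficient, and it mentions no group (Theorem~\ref{thm.steenrod}).

The second theorem needs neither a cover nor a fibre. Let $B$ be a $*$-algebra whose $C^*$-envelope is primitive and of type~I. Then \emph{every} extension of $B$ which is proper, in the sense that it is exhausted by bimodules with finite Pimsner--Popa bases, is a bundle with a compact structure quantum group. One principal bundle serves for all such extensions at once, as in Milnor's construction \cite{Mil}, and the fibre is homogeneous exactly when the extension is irreducible (Theorem~\ref{thm.ehresmann}). Finally, we show that the quantum twistor bundle of \cite{BS,MS} is not associated to any principal Hopf--Galois extension (Theorem~\ref{thm.twistor}). So the coalgebras allowed in \cite{BS} cannot be avoided in that example.

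Earlier notions of local triviality use sheaves \cite{Pfl,AFL}, coverings by ideals \cite{BK,CM,HKMZ} or localisations \cite{Sko}. Several of them have transition functions, but the structure Hopf algebra is part of the data, as it is in the recent study of reductions \cite{Wag}. The closest predecessors of our results come from subfactor theory. Depth two inclusions are recognised as principal bundles in \cite{Szy} and \cite{KS}, and the algebra $(R\ot_BR)^B$ is taken from \cite{KS}. Banica \cite{Ban} obtains a compact Kac algebra from a finite-dimensional commuting square with a scalar corner, which may be read as a finite-dimensional unitary counterpart of Theorem~\ref{thm.steenrod}. We also use two known dictionaries: between principal bundles and monoidal functors \cite{Ulb,Scha,Nes}, and between discrete inclusions and algebras in tensor categories \cite{JP,HN,HH}.

The paper is organised as follows. Section~\ref{sec.results} contains the definitions and the two general theorems. Section~\ref{sec.ex} treats quantum flag manifolds and the quantum twistor bundle. The proofs of the general theorems are given in Section~\ref{sec.proofs}.

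\section{Bundles and their structure groups: results}\label{sec.results}

Algebras are unital and associative over a field $\k$, and $\ot$ means $\ot_\k$. All Hopf algebras have a bijective antipode. For a $B$-bimodule $M$ we write $M^B$ for the set of $m\in M$ with $bm=mb$ for all $b\in B$.

Let $H$ be a Hopf algebra and let $P$ be a right $H$-comodule algebra with coaction $\varrho$ and coinvariants $B=P^\coH$. The extension $B\subseteq P$ is \emph{principal} if
$$
\can:P\ot_BP\to P\ot H,\qquad p\ot p'\mapsto p\varrho(p'),
$$
is bijective and $P$ is an equivariantly projective $B$-module \cite{BH}. When $\can$ is bijective, the second condition is equivalent to faithful flatness of $P$ as a right $B$-module, and also as a left one; see \cite[Theorem~I]{Sch} and \cite{SS}.

\begin{defi}\label{def.bundle}
An extension of algebras $B\subseteq A$ is a \emph{bundle with fibre} an algebra $X$ if there are a Hopf algebra $H$, a coaction $\lambda:X\to H\ot X$ which is an algebra map, and a principal $H$-extension $B\subseteq P$, such that $A$ is isomorphic over $B$ to the subalgebra
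$$
P\cten X=\ker(\varrho\ot\id-\id\ot\lambda)\subseteq P\ot X.
$$
We call $H$ a \emph{structure quantum group} of the bundle. \hfill$\Box$
\end{defi}

This is the cotensor product description of \cite{BS}, with a Hopf algebra as the structure coalgebra and with no homogeneity required for the moment. The next definition involves no symmetry.

\begin{defi}\label{def.chart}
A \emph{chart} for $B\subseteq A$ with fibre $X$ consists of an algebra extension $B\subseteq R$, faithfully flat as a right $B$-module, and an algebra map $\varphi:A\to R\ot X$, such that $\varphi(b)=b\ot1$ for all $b\in B$ and
$$
\Phi:R\ot_BA\to R\ot X,\qquad r\ot a\mapsto r\varphi(a),
$$
is bijective. \hfill$\Box$
\end{defi}

Put $T=(R\ot_BR)^B$ and write $t=t^1\ot t^2$ for $t\in T$, with summation understood. Evaluation at $1\ot1$ identifies the endomorphisms of the $R$-bimodule $R\ot_BR$ with $T$. This makes $T$ an algebra, with product
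\begin{equation}\label{prod.T}
st=t^1s^1\ot s^2t^2.
\end{equation}
Since $\Phi$ is a map of $B$-bimodules and $1\ot x$ commutes with $B$, we obtain the \emph{transition map}
\begin{equation}\label{gamma}
\gamma:X\to T\ot X,\qquad \gamma(x)=(\id\ot_B\varphi)\Phi^{-1}(1\ot x).
\end{equation}

Over a noncommutative algebra the transpose $\bg^{\mathsf t}$ of an invertible matrix $\bg$ may fail to be invertible. We call $\bg$ \emph{totally invertible} if there are invertible matrices $\bg^{(m)}$, $m\in\Z$, with $\bg^{(0)}=\bg$ and $\bg^{(m+1)}=((\bg^{(m)})^{-1})^{\mathsf t}$.

\begin{defi}\label{def.bounded}
A chart has \emph{bounded transition functions} if every finite subset of $X$ lies in a finite-dimensional subspace $V$, with basis $x_1,\dots,x_n$ say, such that
$$
\gamma(x_i)=\sum_jg_{ij}\ot x_j
$$
for a totally invertible matrix $\bg=(g_{ij})$ over $T$. \hfill$\Box$
\end{defi}

We can now state the first main result.

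\begin{theo}\label{thm.steenrod}
For an extension of algebras $B\subseteq A$ and an algebra $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $B\subseteq A$ has a chart with fibre $X$ and bounded transition functions;
\item[(b)] $B\subseteq A$ is a bundle with fibre $X$.
\end{enumerate}
Given a chart $(R,\varphi)$ as in {\rm(a)}, one can choose $P$ in {\rm(b)} together with an algebra map $s:P\to R$ over $B$ such that $\varphi$ is the restriction of $s\ot\id$ to $A\cong P\cten X$.
\end{theo}

A few comments will explain the conditions. Suppose that $R$ is the algebra of functions on the disjoint union of an affine open cover $(U_i)$. Then $T$ is the algebra of functions on the disjoint union of the $U_i\cap U_j$, and $\gamma$ is the usual family of transition functions. Whenever $R$ is commutative, total invertibility follows from the cocycle identity \eqref{cocycle} below. Boundedness then says only that the transition functions act on $X$ locally finitely, as the elements of an algebraic group do. In general, the isomorphism $P\ot_BA\cong P\ot X$ of \cite[Theorem~2.3(3)]{BS} is a chart with $R=P$. Theorem~\ref{thm.steenrod} thus completes that necessary condition to a characterisation.

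For the second theorem let $\k=\C$, and let $B$ be a $*$-algebra which has an enveloping $C^*$-algebra $\bar B$ and embeds in it. The case $B=\bar B$ is allowed. A \emph{type~I point} of $B$ is an irreducible representation $\pi$ of $\bar B$ on a Hilbert space $K$ such that $\pi(\bar B)$ contains the compact operators. If $\bar B$ is of type~I, then every irreducible representation is a type~I point.

\begin{defi}\label{def.proper}
Let $B\subseteq A$ be an extension of $*$-algebras, and let $\E:A\to B$ be a $*$-preserving $B$-bimodule map with $\E(1)=1$. A sub-bimodule $E\subseteq A$ is \emph{admissible} if $1\in E=E^*$ and there are $e_1,\dots,e_m\in E$ with
$$
a=\sum_ke_k\E(e_k^*a)\qquad\text{for all }a\in E.
$$
The pair $(A,\E)$ is a \emph{proper extension} if every finite subset of $A$ lies in an admissible sub-bimodule.

For admissible $E$, the space $E\ot_BK$ is a Hilbert space on which $\bar B$ acts. A proper extension \emph{has a fibre over} $\pi$ if $\ker\pi$ annihilates all these spaces. \hfill$\Box$
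\end{defi}

Exhaustion by finitely generated bimodules plays the part of properness, and the bases $(e_k)$ exclude ramification. If $\pi$ is a character with kernel $\m\subseteq B$, then having a fibre over $\pi$ means that $\m A=A\m$.

As usual, a \emph{CQG algebra} is the Hopf $*$-algebra of matrix coefficients of a compact quantum group. A \emph{faithful state} on a $*$-algebra is a unital functional $\sigma$ with $\sigma(x^*x)>0$ for $x\neq0$.

\begin{theo}\label{thm.ehresmann}
Suppose that the centre of $B$ is $\C$, and let $\pi$ be a type~I point of $B$. There are a CQG algebra $H$ and a principal $H$-extension $B\subseteq P$, with $P$ a comodule $*$-algebra, which depend only on $B$ and $\pi$ and have the following properties.
\begin{enumerate}
\item The functor $X\mapsto P\cten X$ is an equivalence from the category of left $H$-comodule $*$-algebras with a faithful invariant state to the category of proper extensions of $B$ that have a fibre over $\pi$. On both sides the morphisms are the $*$-homomorphisms which preserve the given structure.
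\item If $A\cong P\cten X$ as in {\rm(1)}, then $A^B\cong X^\coH$. If $\pi$ is a character with kernel $\m$, then $X\cong A/A\m$.
\item Every proper extension has a fibre over $\pi$ if $\pi$ is faithful on $\bar B$, or if $\pi$ is, up to equivalence, the only finite-dimensional irreducible representation of $\bar B$.
\end{enumerate}
In particular, if $\bar B$ is primitive and of type~I, then every proper extension of $B$ is a bundle with a compact structure quantum group.
\end{theo}

The last sentence follows from (1) and (3), since a primitive algebra has trivial centre. By (2), the quantum group acts ergodically on the fibre exactly when $A^B=\C$. Given a classical point as well, we arrive at the situation of \cite{BS}.

\begin{coro}\label{cor.homog}
In Theorem~\ref{thm.ehresmann} let $\pi$ be a character, and let $A$ be a proper extension with a fibre over $\pi$. Suppose that $A^B=\C$ and that $\pi$ extends to a $*$-character of $A$. Then the fibre $X$ is a left coideal $*$-subalgebra of $H$, and
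$$
X=H^\coD,\qquad A\cong P^\coD,\qquad\text{where }D=H/(X\cap\ker\eps)H.
$$
Thus $B\subseteq A$ is a bundle with homogeneous fibre in the sense of {\rm\cite[Theorem~2.4]{BS}}.
\end{coro}

\begin{rema}
The type~I hypothesis cannot be dropped. Let $B\subseteq A$ be the Jones subfactor of index $(3+\sqrt5)/2$ \cite{Jon}. This is a proper extension of an algebra with trivial centre. The bimodule $M=A/B$ is simple and self-dual, with $M\ot_BM\cong B\oplus M$.

Suppose that $A\cong P\cten X$ for some Hopf algebra $H$. The functor $P\cten-$ is exact, faithful and monoidal \cite{Scha}. Hence $V=X/\C$ is finite-dimensional and is sent to $M$. As $M$ is neither zero nor invertible, $\dim V\geq2$. Choose non-zero $v\in V$ and $f\in V^*$ with $f(v)=0$. Then $f\ot v\ot f\ot v$ is killed by the three evaluation maps on $V^{***}\ot V^{**}\ot V^*\ot V$. So the three evaluation maps on the fourth tensor power of $M$ have a non-zero common kernel. But this kernel is the range of the fourth Jones--Wenzl projection, which vanishes at this index. Therefore $B\subseteq A$ is not a bundle.
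\end{rema}

\section{Examples}\label{sec.ex}

In this section $\k=\C$ and $0<q<1$.

\subsection{Quantum flag manifolds}

Let $G$ be a simply connected compact semisimple Lie group, let $L$ be a standard Levi subgroup, and let $B=\pol(G_q/L_q)$. The irreducible $*$-representations of $B$ are indexed by the Schubert cells, and only the counit is finite-dimensional \cite{SD,Sto}. The algebra $\bar B=C(G_q/L_q)$ is of type~I, and the topology of its spectrum is given by the Bruhat order \cite{NT1}. Hence the representation attached to the open cell is faithful, and the centre of $B$ is $\C$. A $*$-character of an extension of $B$ necessarily restricts to the counit. Theorem~\ref{thm.ehresmann} and Corollary~\ref{cor.homog} now give the following.

\begin{coro}\label{cor.flag}
Every proper extension $A$ of $B=\pol(G_q/L_q)$ is a bundle with a compact structure quantum group and with fibre $A/A\m$, where $\m$ is the kernel of the counit on $B$. If $A^B=\C$ and $A$ has a $*$-character, then $A$ is a bundle with homogeneous fibre in the sense of {\rm\cite{BS}}.
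\end{coro}

The same holds with $C(G_q/L_q)$ in place of $B$. If $A$ is finitely generated as a $B$-module, then the fibre is a finite-dimensional $C^*$-algebra, and $P$ serves as a Galois closure of $A$. One may also take the fibre over the open cell. The proof of Theorem~\ref{thm.ehresmann} shows that the two quantum groups so obtained are monoidally equivalent, and that the two fibres correspond under the equivalence. We do not determine these universal quantum groups here.

The flag bundle of \cite[Section~3.1]{BS} is a bundle over $\C P^2_q$ in the sense of Definition~\ref{def.bundle}. By Theorem~\ref{thm.steenrod} it is locally trivial, with a Podle\'s sphere as the fibre. The other example in \cite{BS} behaves differently.

\subsection{The quantum twistor bundle}

The $*$-algebra $\pol(S^7_q)$ has generators $z_1,\dots,z_4$ and relations
\begin{gather*}
z_iz_j=qz_jz_i\quad(i<j),\qquad z_j^*z_i=qz_iz_j^*\quad(i\neq j),\\
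z_k^*z_k=z_kz_k^*+(1-q^2)\sum_{j<k}z_jz_j^*,\qquad\sum_kz_kz_k^*=1.
\end{gather*}
The $*$-subalgebra $B=\pol(S^4_q)$ of \cite{BCT} is generated by
$$
a=z_1z_4^*-z_2z_3^*,\qquad b=z_1z_3+q^{-1}z_2z_4,\qquad\rho=z_1z_1^*+z_2z_2^*.
$$
These elements satisfy
\begin{equation}\label{s4}
\begin{gathered}
\rho a=q^{-2}a\rho,\quad\rho b=q^2b\rho,\quad ab=q^3ba,\quad ab^*=q^{-1}b^*a,\\
aa^*=q^2a^*a+(1-q^2)\rho^2,\quad b^*b=q^4bb^*+(1-q^2)\rho,\\
aa^*+q^2bb^*=\rho(1-q^2\rho).
\end{gathered}
\end{equation}
Give $z_1,z_4$ degree $1$, give $z_2,z_3$ degree $-1$, and let $*$ reverse degrees. The twistor space $\pol(\C P^3_q)$ is the part of degree zero. It contains $B$ and the element $u=z_1z_1^*$.

\begin{theo}\label{thm.twistor}
No $B$-sub-bimodule of $\pol(S^7_q)$ that contains $u$ is finitely generated as a left $B$-module. Consequently, neither the twistor bundle $B\subseteq\pol(\C P^3_q)$ nor the instanton bundle $B\subseteq\pol(S^7_q)$ is a bundle in the sense of Definition~\ref{def.bundle}, for any fibre.
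\end{theo}

\begin{proof}
A bundle $P\cten X$ is the union of the sub-bimodules $P\cten V$, with $V\subseteq X$ a finite-dimensional subcomodule. These are finitely generated left $B$-modules \cite{BH}. So the second assertion follows from the first, which we prove by comparing growth rates.

Let $B_d$ be the span of the products of at most $d$ of the elements $a,a^*,b,b^*,\rho$. Give $\rho$ weight $1$ and the other four weight $2$. By \eqref{s4}, modulo terms of lower weight these elements commute up to scalars, and $bb^*$ is a multiple of $aa^*$. Hence $B_d$ lies in the span of the monomials $\rho^ma^ia^{*j}b^kb^{*l}$ of weight at most $2d$ with $kl=0$. Thus $\dim B_d=O(d^4)$.

Suppose that $u$ lies in a sub-bimodule $\sum_{i=1}^NBy_i$. Choose $c$ such that $u$ and all the spaces $y_iB_1$ lie in $\sum_jB_cy_j$. Then $uB_d\subseteq\sum_jB_{c(d+1)}y_j$, and so
\begin{equation}\label{upper}
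\dim B_{5d}\,u\,B_{2d}=O(d^4).
\end{equation}

Put $x=z_1z_4^*$, $y=-z_2z_3^*$ and $p=q^{-2}$. The defining relations give
$$
a=x+y,\qquad yx=pxy,\qquad ux=pxu,\qquad uy=yu.
$$
Therefore $a^iua^{n-i}=(x+y)^i(px+y)^{n-i}u$. In the abstract quantum plane $yx=pxy$, with $y$ inverted and $w=xy^{-1}$, we have
$$
(x+y)^i(px+y)^{n-i}=\prod_{0\leq k\leq n,\ k\neq i}(1+p^kw)\;y^n.
$$
For $i=0,\dots,n$ these polynomials in $w$ are linearly independent, because the numbers $p^k$ are distinct. So the $n+1$ products span the part of degree $n$ of the quantum plane. It follows that $x^ky^lu\in B_{k+l}\,u\,B_{k+l}$, and that $B_{5d}\,u\,B_{2d}$ contains the elements
\begin{equation}\label{five}
a^{*i}b^j\rho^mx^ky^lu,\qquad0\leq i,j,m,k,l\leq d.
\end{equation}

It remains to show that these are linearly independent, since this contradicts \eqref{upper}. Consider the quantum torus with invertible generators $Z_1,\dots,Z_4,Y_1,Y_2,Y_3$, in which the $Y_k$ commute with each other and
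$$
Z_iZ_j=qZ_jZ_i\ \ (i<j),\qquad Y_kZ_j=Z_jY_k\ \ (j\leq k),\qquad Y_kZ_j=q^2Z_jY_k\ \ (j>k).
$$
Put $Y_0=0$ and $Y_4=1$. The assignment $z_k\mapsto Z_k$, $z_k^*\mapsto Z_k^{-1}(Y_k-Y_{k-1})$ respects the relations of $\pol(S^7_q)$ and their adjoints. Under the resulting algebra map,
\begin{gather*}
a^*\mapsto Z_4Z_1^{-1}Y_1-Z_3Z_2^{-1}(Y_2-Y_1),\qquad b\mapsto Z_1Z_3+q^{-1}Z_2Z_4,\qquad\rho\mapsto Y_2,\\
x\mapsto Z_1Z_4^{-1}(1-Y_3),\qquad y\mapsto-Z_2Z_3^{-1}(Y_3-Y_2),\qquad u\mapsto Y_1.
\end{gather*}
Order the exponents in $\Z^7$ lexicographically, comparing the exponent of $Y_1$ first. Leading exponents add under multiplication. Those of $a^*,b,\rho,x,y$ are linearly independent. Indeed, only that of $a^*$ involves $Y_1$, and only that of $b$ has non-zero total degree in the $Z_i$. Those of $x$ and $y$ have independent $Z$-parts, and that of $\rho$ is non-zero with zero $Z$-part. So the images of the elements \eqref{five} have distinct leading exponents.
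\end{proof}

The enveloping $C^*$-algebra of $\pol(S^4_q)$ is the unitisation of the compact operators \cite{BCT}, so this base does satisfy the hypotheses of Theorem~\ref{thm.ehresmann}. What fails for the twistor bundle is properness. Theorem~\ref{thm.twistor} concerns the polynomial algebras, and makes no claim about their $C^*$-completions.

\section{Bundles and their structure groups: proofs}\label{sec.proofs}

We use Sweedler's notation without summation signs, $\Delta(h)=h_{(1)}\ot h_{(2)}$ and $\lambda(x)=x_{(-1)}\ot x_{(0)}$. A square matrix $\bh$ over a Hopf algebra is a \emph{comatrix} if $\Delta(h_{ij})=\sum_kh_{ik}\ot h_{kj}$ and $\eps(h_{ij})=\delta_{ij}$. A comatrix is totally invertible: $\bh^{(m)}$ is obtained by applying $S^m$ to the entries of $\bh$ and transposing $m$ times.

We begin with Theorem~\ref{thm.steenrod}. Fix a chart $(R,\varphi)$ with bounded transition functions. A \emph{descent datum} on a left $R$-module $M$ is a left $R$-linear map $\nabla:M\to R\ot_BM$ which is a section of the action and satisfies
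$$
(\id\ot_B\nabla)\nabla=(\partial\ot_R\id)\nabla,\qquad\text{where }\partial(r\ot r')=r\ot1\ot r'.
$$
Since $R$ is a faithfully flat right $B$-module, $N\mapsto R\ot_BN$ is an equivalence from left $B$-modules to modules with a descent datum. Its inverse sends $M$ to $M^\nabla=\{m\mid\nabla m=1\ot m\}$; see \cite[Theorem~5.6]{Brz}.

The descent datum on $R\ot_BA$ is $r\ot a\mapsto r\ot1\ot a$. By \eqref{gamma}, the map $\Phi$ carries it to
\begin{equation}\label{nabla.X}
\nabla(r\ot x)=r\gamma(x),\qquad\text{so that}\qquad A\cong\varphi(A)=(R\ot X)^\nabla.
\end{equation}

\begin{lemm}\label{lem.gamma}
The transition map is an algebra map. Each matrix $\bg$ in Definition~\ref{def.bounded} satisfies
\begin{equation}\label{cocycle}
\sum_kg_{ik}^1\ot g_{ik}^2g_{kj}^1\ot g_{kj}^2=g_{ij}^1\ot1\ot g_{ij}^2,\qquad g_{ij}^1g_{ij}^2=\delta_{ij}.
\end{equation}
\end{lemm}

\begin{proof}
Write $\Phi^{-1}(1\ot x)=r\ot a$ and $\Phi^{-1}(1\ot x')=r'\ot a'$, with summation understood. The first element is $B$-central, so $r'r\ot aa'$ is well defined. Its image under $\Phi$ is
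$$
r'(1\ot x)\varphi(a')=(1\ot x)r'\varphi(a')=1\ot xx'.
$$
Hence $\gamma(xx')=r'r\ot\varphi(a)\varphi(a')$, which equals $\gamma(x)\gamma(x')$ by \eqref{prod.T}. Clearly $\gamma(1)=1$. The identities \eqref{cocycle} are the two axioms of the descent datum \eqref{nabla.X}, evaluated on $1\ot x_i$.
\end{proof}

\begin{lemm}\label{lem.hopf}
There are a Hopf algebra $H$, a coaction $\lambda:X\to H\ot X$ and a map $t:H\to T$, such that $\lambda$ and $t$ are algebra maps, $\gamma=(t\ot\id)\lambda$, and for all $h\in H$,
\begin{equation}\label{cocycle.H}
\begin{aligned}
t(h_{(1)})^1\ot t(h_{(1)})^2t(h_{(2)})^1\ot t(h_{(2)})^2&=t(h)^1\ot1\ot t(h)^2,\\
t(h)^1t(h)^2&=\eps(h).
\end{aligned}
\end{equation}
\end{lemm}

\begin{proof}
Let $\mathcal V$ be the directed set of all subspaces $V$ as in Definition~\ref{def.bounded}. Choose a basis of each, and let $\bg_V$ be its matrix. Let $\tilde H$ be the algebra generated by the entries of matrices $\bh_V^{(m)}$ of size $\dim V$, for $V\in\mathcal V$ and $m\in\Z$, subject to the relations that $(\bh_V^{(m+1)})^{\mathsf t}$ is inverse to $\bh_V^{(m)}$. This is the free Hopf algebra with bijective antipode on the comatrices $\bh_V^{(0)}$, as in \cite{Man}. Every $\bh_V^{(m)}$ is a comatrix, and the antipode sends its $(i,j)$ entry to the $(j,i)$ entry of $\bh_V^{(m+1)}$. Each $V$ is a left $\tilde H$-comodule with matrix $\bh_V^{(0)}$. By total invertibility, $\bh_V^{(m)}\mapsto\bg_V^{(m)}$ defines an algebra map $t:\tilde H\to T$.

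Consider the following linear maps between $\tilde H$-comodules: the inclusions $V\subseteq V'$, the units $\k\to V$ when $1\in V$, and the multiplications $V\ot V'\to V''$ when $VV'\subseteq V''$. Let $M$ be the scalar matrix of one of them, and let $\bh,\bh'$ be the comatrices of its source and target. The map is colinear exactly when $\bh M=M\bh'$. The entries of $\bh M-M\bh'$ span a coideal. Therefore their images under all $S^m$, $m\in\Z$, taken for all these maps, generate a Hopf ideal $I$ with $S(I)=I$. Put $H=\tilde H/I$. The coactions on the subspaces $V$ fit together to make $X$ an $H$-comodule algebra.

By Lemma~\ref{lem.gamma}, $t(\bh)M=Mt(\bh')$. Since $M$ has scalar entries, such an identity passes to the inverses, and also to the transposes with the two sides exchanged. By induction, $t$ kills the images of the entries of $\bh M-M\bh'$ under every $S^m$. So $t$ factors through $H$, and $\gamma=(t\ot\id)\lambda$.

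To prove \eqref{cocycle.H}, regard elements of $T$ as bimodule endomorphisms of $R\ot_BR$. For $s,s'\in T$, the operators $s\ot\id$ and $\id\ot s'$ on $R\ot_BR\ot_BR$ commute. Hence
$$
\theta(h)=(t(h_{(1)})\ot\id)(\id\ot t(h_{(2)}))
$$
defines an algebra map on $H$. The identities \eqref{cocycle.H} say that $\theta(h)\partial=\partial\,t(h)$ and $\mu\,t(h)=\eps(h)\mu$, where $\mu:R\ot_BR\to R$ is the multiplication. The elements $h$ with these two properties form a subalgebra. If this subalgebra contains the entries of a matrix invertible over $H$, then it contains the entries of the inverse. By \eqref{cocycle} it contains the entries of all the $\bh_V^{(0)}$. So it contains those of all the $\bh_V^{(m)}$, and it equals $H$.
\end{proof}

By \eqref{cocycle.H}, the formula $\nabla(r\ot h)=r\,t(h_{(1)})\ot h_{(2)}$ defines a descent datum on $R\ot H$. We glue the principal bundle by setting
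$$
P=(R\ot H)^\nabla.
$$

\begin{lemm}\label{lem.glue}
The space $P$ is a subalgebra and a right $H$-subcomodule of $R\ot H$. The extension $B\subseteq P$ is principal, and $\id\ot\lambda$ restricts to an algebra isomorphism $\varphi(A)\to P\cten X$.
\end{lemm}

\begin{proof}
Take $r\ot h$ and $r'\ot k$ in $P$, with summation understood. By \eqref{prod.T},
\begin{align*}
\nabla(rr'\ot hk)&=rr'\,t(k_{(1)})^1t(h_{(1)})^1\ot t(h_{(1)})^2t(k_{(1)})^2\ot h_{(2)}k_{(2)}\\
&=r\,t(h_{(1)})^1\ot t(h_{(1)})^2r'\ot h_{(2)}k\\
&=1\ot rr'\ot hk.
\end{align*}
The second equality uses $r'\ot k\in P$, and it is legitimate because $t(h_{(1)})$ is $B$-central. The third uses $r\ot h\in P$. So $P$ is a subalgebra. It is a subcomodule since $\nabla$ commutes with the coaction $\id\ot\Delta$. Its coinvariants are the elements $r\ot1$ with $r\ot1=1\ot r$ in $R\ot_BR$. By faithful flatness, $P^\coH=B$.

Descent shows that multiplication is an isomorphism
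\begin{equation}\label{RP}
R\ot_BP\cong R\ot H
\end{equation}
of $(R,B)$-bimodules. Hence $R\ot_BP\ot_BN\cong(R\ot_BN)\ot H$, naturally in the left $B$-module $N$. As $R\ot_B-$ is exact and faithful, so is $P\ot_B-$. Thus $P$ is a faithfully flat right $B$-module.

Using \eqref{RP} twice, identify $R\ot_BP\ot_BP$ with $R\ot H\ot H$. Using it once, identify $R\ot_BP\ot H$ with $R\ot H\ot H$. Then $\id\ot_B\can$ becomes
$$
r\ot h\ot k\mapsto r\ot hk_{(1)}\ot k_{(2)},
$$
which is bijective. So $\can$ is bijective, and the extension is principal.

Finally, $\id\ot\lambda$ is an algebra isomorphism from $R\ot X$ onto $(R\ot H)\cten X$. Since $\gamma=(t\ot\id)\lambda$, it carries the descent datum \eqref{nabla.X} to $\nabla\ot\id$. Therefore it maps $\varphi(A)$ onto the intersection of $(R\ot H)\cten X$ with $P\ot X$, which is $P\cten X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.steenrod}]
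Lemma~\ref{lem.glue} shows that (a) implies (b). The last assertion holds with $s=\id\ot\eps$.

Conversely, let $A=P\cten X$. Take $R=P$, and let $\varphi$ be the inclusion. As in \cite[Theorem~2.3(3)]{BS}, flatness of $P$ shows that $\Phi$ is the composite of the isomorphisms
$$
P\ot_B(P\cten X)\cong(P\ot_BP)\cten X\cong(P\ot H)\cten X\cong P\ot X.
$$
Hence $\gamma=(\tau\ot\id)\lambda$, where $\tau(h)=\can^{-1}(1\ot h)$ is the translation map. Applying $\can$ shows that $\tau(h)$ is $B$-central and that $\tau(hk)=\tau(h)\tau(k)$ for the product \eqref{prod.T}. Every finite subset of $X$ lies in a finite-dimensional subcomodule. The matrix of $\gamma$ on this subcomodule is the image of a comatrix under the algebra map $\tau$, so it is totally invertible.
\end{proof}

We turn to Theorem~\ref{thm.ehresmann} and keep its hypotheses. A \emph{Hermitian bimodule} is a $B$-bimodule $E$ with a $B$-valued Hermitian form such that
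$$
\la e,fb\ra=\la e,f\ra b,\qquad\la be,f\ra=\la e,b^*f\ra,
$$
and with elements $e_1,\dots,e_m$ such that $e=\sum_ke_k\la e_k,e\ra$ for all $e\in E$. Then $\la e,e\ra=\sum_k\la e_k,e\ra^*\la e_k,e\ra$ is positive in $\bar B$, and it vanishes only for $e=0$. The left action is recorded by the $*$-homomorphism
$$
\psi:B\to M_m(B),\qquad\psi(b)=(\la e_k,be_l\ra)_{k,l},
$$
which extends to $\bar B$. We have $E\cong\psi(1)B^m$ and $E\ot_BK\cong\psi(1)K^m$.

All bimodule maps between Hermitian bimodules have adjoints. The tensor product over $B$ of two Hermitian bimodules is Hermitian, with $\la e\ot f,e'\ot f'\ra=\la f,\la e,e'\ra f'\ra$. A \emph{conjugate} of $E$ is a Hermitian bimodule $\bar E$ with bimodule maps $r:B\to\bar E\ot_BE$ and $\bar r:B\to E\ot_B\bar E$ such that
\begin{equation}\label{conj}
(\bar r^*\ot\id)(\id\ot r)=\id_E,\qquad(r^*\ot\id)(\id\ot\bar r)=\id_{\bar E}.
\end{equation}

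Let $\cC$ be the category of Hermitian bimodules $E$ with a conjugate $\bar E$ such that $\ker\pi$ annihilates $E\ot_BK$ and $\bar E\ot_BK$. Its morphisms are all the bimodule maps. The next lemma is the place where the type~I hypothesis is used.

\begin{lemm}\label{lem.mult}
For every $E$ in $\cC$, the representation $E\ot_BK$ of $B$ is a finite direct sum of copies of $K$.
\end{lemm}

\begin{proof}
By assumption $\psi(\ker\pi)\subseteq M_m(\ker\pi)$, and likewise for $\bar E$. Hence $E\ot_B\pi(\bar B)$ and $\bar E\ot_B\pi(\bar B)$ are conjugate Hermitian bimodules over $\pi(\bar B)$. We may therefore assume that $B$ is a $C^*$-algebra of operators on $K$ which contains the compact operators $\cK$. Then $E$ and $\bar E$ are Hilbert $C^*$-modules.

Define bounded antilinear maps $j:E\to\bar E$ and $j':\bar E\to E$ by
$$
\la j(e),f\ra=\bar r^*(e\ot f),\qquad\la j'(f),e\ra=r^*(f\ot e).
$$
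Then $j(beb')=b'^*j(e)b^*$ and $\bar r(1)=\sum_ke_k\ot j(e_k)$, and similarly for $j'$ and $r$. With these formulae, \eqref{conj} says that $j$ and $j'$ are mutually inverse.

Let $p\in\cK$ be a projection of rank one. The map $j$ takes $pE$ onto $\bar Ep$, which is a Hilbert space because $pBp=\C p$. So the Banach space $pE\cong\psi(p)B^m$ is reflexive. The algebra $\psi(p)M_m(B)\psi(p)$ is a closed subspace of a sum of $m$ copies of this space, so it is reflexive too. It contains all compact operators on $\psi(p)K^m$. Therefore $\psi(p)$ has finite rank.

Since $p$ generates $\cK$ as a closed ideal, $\psi(\cK)\subseteq M_m(\cK)$. In terms of closed linear spans, $\cK E\subseteq E\cK$. In the same way $\cK\bar E\subseteq\bar E\cK$, and applying $j'$ gives $E\cK\subseteq\cK E$. As $\cK K=K$, the ideal $\cK$ acts non-degenerately on $E\ot_BK$. Hence $E\ot_BK$ is a multiple of $K$, and the multiplicity is the rank of $\psi(p)$.
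\end{proof}

In particular $\cC$ is closed under tensor products. For $E$ in $\cC$, let $\omega(E)$ be the finite-dimensional Hilbert space of $B$-intertwiners $K\to E\ot_BK$, with $\la v,w\ra=v^*w$.

\begin{lemm}\label{lem.fibre}
The category $\cC$ is a rigid $C^*$-tensor category with simple unit, and $\omega$ is a faithful unitary tensor functor from $\cC$ to finite-dimensional Hilbert spaces.
\end{lemm}

\begin{proof}
Clearly $\omega$ is a $*$-functor with $\omega(B)=\C$. The maps
$$
\omega(E)\ot\omega(E')\to\omega(E\ot_BE'),\qquad v\ot v'\mapsto(\id_E\ot v')v,
$$
are natural, associative and isometric. They are surjective by Lemma~\ref{lem.mult}.

The endomorphisms of the unit object $B$ form the centre of $B$, which is $\C$. Let $f:B\to E$ satisfy $\omega(f)=0$. Then the scalar $f^*f=\la f(1),f(1)\ra$ vanishes, and so $f=0$. By \eqref{conj}, any morphism $f:E\to E'$ is determined by $(f\ot\id)\bar r:B\to E'\ot_B\bar E$. Hence $\omega$ is faithful.

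It follows that the morphism spaces are finite-dimensional and that the endomorphism algebras are $C^*$-algebras. The range of a projection is again a Hermitian bimodule. It has a conjugate which is a direct summand of $\bar E$, by \cite[Proposition~2.2.10]{NT2}. So $\cC$ is closed under subobjects, and it is evidently closed under finite direct sums. It is essentially small, since its objects are described by the maps $\psi$.
\end{proof}

Woronowicz's Tannaka--Krein theorem \cite{Wor}, in the form \cite[Theorem~2.3.2]{NT2}, now provides a CQG algebra $H$ such that $\omega$ lifts to a unitary monoidal equivalence from $\cC$ to the finite-dimensional unitary $H$-comodules. Passing to the co-opposite Hopf algebra, we work with left comodules. For these, unitarity means that
\begin{equation}\label{unitary}
v_{(-1)}^*w_{(-1)}\la v_{(0)},w_{(0)}\ra=\la v,w\ra1.
\end{equation}
Let $F$ be an inverse equivalence. Extend it by direct limits to a monoidal functor from all left $H$-comodules to $B$-bimodules. It is exact, because $H$ is cosemisimple. For a vector space $W$ with the trivial coaction, $F(U\ot W)=F(U)\ot W$. Put $P=F(H)$. The next argument is standard; compare \cite{Ulb,Scha}.

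\begin{lemm}\label{lem.univ}
The coaction $F(\Delta)$ makes $B\subseteq P$ a principal $H$-extension. For every left comodule $U$, the map $F(\lambda)$ is an isomorphism $F(U)\to P\cten U$. It is an algebra map if $U$ is a comodule algebra.
\end{lemm}

\begin{proof}
The map $\lambda:U\to H\ot U$ is colinear when $H$ coacts on the first factor of $H\ot U$ only. It is an algebra map when $U$ is a comodule algebra. Taking $U=H$, we see that $P$ is a right $H$-comodule algebra. In general $\lambda$ is the equaliser of $\Delta\ot\id$ and $\id\ot\lambda$. Applying $F$ gives $F(U)\cong P\cten U$, and $U=\C$ gives $P^\coH=B$.

The canonical map is the image under $F$ of the bijection $h\ot k\mapsto hk_{(1)}\ot k_{(2)}$, which goes from $H\ot H$ with the diagonal coaction to $H\ot H$ with the coaction on the first factor. Finally, $P$ is the direct sum of $B$ and of projective right $B$-modules, so it is faithfully flat.
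\end{proof}

It remains to carry involutions across the equivalence. We give a direct version of the argument used in \cite{JP,Nes}. Let $\mathcal D$ be either $\cC$ or the category of finite-dimensional unitary comodules, whose objects we regard as Hermitian bimodules over $\C$.

An \emph{algebra in} $\mathcal D$ will mean an algebra $Y$ that is the union of a directed family of objects $E$ of $\mathcal D$, all containing $1$, with two properties. The inclusions and the unit maps are isometric morphisms, and the product restricts to morphisms $E\ot E'\to E''$ for all sufficiently large $E''$. Put $\E(y)=\la1,y\ra$. We call $Y$ \emph{involutive} if, for every $E$ in the family and every $y\in E$, there is $y^*\in E$ with
\begin{equation}\label{star}
\la c',yc\ra=\la y^*c',c\ra\qquad\text{for all }c,c'\in Y.
\end{equation}
Adjoints are unique, so $y\mapsto y^*$ then makes $Y$ a $*$-algebra. The map $\E$ preserves $*$, and $\la y,c\ra=\E(y^*c)$.

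\begin{lemm}\label{lem.star}~
\begin{enumerate}
\item The involutive algebras in $\cC$ are the proper extensions with a fibre over $\pi$.
\item The involutive algebras in unitary comodules are the comodule $*$-algebras with a faithful invariant state.
\item The functors $\omega$ and $F$ preserve involutive algebras, and isometric $*$-homomorphisms between them.
\end{enumerate}
\end{lemm}

\begin{proof}
For an algebra in $\mathcal D$, write $\beta_E$ for the morphism $y\ot c\mapsto\E(yc)$ on $E\ot E$.

(1) An involutive algebra in $\cC$ satisfies Definition~\ref{def.proper} by construction. Conversely, let $A$ be a proper extension with a fibre over $\pi$. Its admissible sub-bimodules $E$ are Hermitian for $\la a,c\ra=\E(a^*c)$. They and their products are finitely generated right modules, so they form a directed family of the required kind. We have $\beta_E^*(1)=\sum_ke_k\ot e_k^*$, and
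$$
(\beta_E\ot\id)(\id\ot\beta_E^*)(a)=\sum_k\E(ae_k)e_k^*=\Big(\sum_ke_k\E(e_k^*a^*)\Big)^*=a.
$$
Thus $E$ is its own conjugate, with $r=\bar r=\beta_E^*$, and it belongs to $\cC$.

(2) A comodule $*$-algebra with a faithful invariant state $\sigma$ is the union of its finite-dimensional $*$-closed subcomodules containing $1$. These satisfy \eqref{unitary} for $\la x,y\ra=\sigma(x^*y)$. Conversely, let $X$ be involutive. Then $\sigma=\E$ is a faithful state, and it is invariant because it is the adjoint of the unit. Give $H\ot X$ the $H$-valued form $\la k\ot x,l\ot y\ra=k^*l\,\sigma(x^*y)$. By \eqref{unitary} and invariance,
$$
\la\lambda(x^*),\lambda(y)\ra=\sigma(xy)1=(\id\ot\sigma)(\lambda(x)\lambda(y))=\la\lambda(x)^*,\lambda(y)\ra.
$$
The elements $\lambda(y)(l\ot1)$ span $H\ot X$, and the form is non-degenerate. Hence $\lambda(x^*)=\lambda(x)^*$.

(3) It suffices to express both properties as identities between morphisms. For $y\in E$, let $y^\sharp\in E$ be defined by $\la y^\sharp,c\ra=\beta_E(y\ot c)$ for $c\in E$. If $y^*$ exists, it equals $y^\sharp$. Let $\mu:E\ot E'\to E''$ and $\mu':E\ot E''\to E'''$ be restrictions of the product, and let $\iota:E'\to E'''$ be an inclusion. For $c\in E''$ and $c'\in E'$,
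$$
\la c',\iota^*\mu'(y\ot c)\ra=\la c',yc\ra,\qquad
\la c',(\beta_E\ot\id)(\id\ot\mu^*)(y\ot c)\ra=\la y^\sharp c',c\ra.
$$
So \eqref{star} holds exactly when
$$
\iota^*\mu'=(\beta_E\ot\id)(\id\ot\mu^*)
$$
for all such choices. Similarly, an algebra map between involutive algebras preserves $*$ exactly when its restrictions $f:E\to E'$ satisfy
$$
\beta_{E'}(f\ot\id)=\beta_E(\id\ot f^*).
$$
Unitary tensor functors preserve these identities, and they preserve isometries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ehresmann}]
A $*$-homomorphism preserves the expectations, or the states, exactly when it is isometric. By Lemma~\ref{lem.star}, therefore, $F$ and $\omega$ are inverse equivalences between the two categories in (1). With its Haar state, $H$ is an object of the first category, so $P=F(H)$ is a $*$-algebra. For any object $X$, the coaction $\lambda:X\to H\ot X$ is a state-preserving $*$-homomorphism. Hence $F(\lambda):F(X)\to P\ot X$ is a $*$-homomorphism, and by Lemma~\ref{lem.univ} it is an isomorphism onto $P\cten X$. The case $X=H$ shows that $P$ is a comodule $*$-algebra. This proves (1).

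Elements of $A^B$ are the same as bimodule maps $B\to A$, and elements of $X^\coH$ are the same as comodule maps $\C\to X$. These correspond under the equivalence. If $\pi$ is a character, then $\omega(E)=E\ot_B\C=E/E\m$, and the tensor structure in Lemma~\ref{lem.fibre} turns $\omega(A)$ into the quotient algebra $A/A\m$. This proves (2).

In (3) there is nothing to prove if $\ker\pi=0$. In the other case each $E\ot_BK$ is a finite-dimensional $*$-representation, and so it is a multiple of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.homog}]
The character of $A$ induces a $*$-character $\chi$ of $X=A/A\m$. The map $\kappa=(\id\ot\chi)\lambda:X\to H$ is a colinear $*$-homomorphism. Let $\sigma$ be the state of $X$ and $\sigma_H$ the Haar state. The element $(\sigma_H\ot\id)\lambda(x)$ is coinvariant. Since $X^\coH\cong A^B=\C$, it equals $\sigma(x)1$. Thus $\sigma_H\kappa=\sigma$, and $\kappa$ is injective because $\sigma$ is faithful.

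So $X$ is a left coideal $*$-subalgebra of $H$. By Chirvasitu's theorem \cite{Chi}, a CQG algebra is faithfully flat over any coideal $*$-subalgebra, and the subalgebra is recovered as the coinvariants of the corresponding quotient coalgebra. That is, $X=H^\coD$. Finally, $P\cten X\cong P^\coD$ by \cite[Theorem~2.3(1)]{BS}.
\end{proof}

\end{document}
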